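\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\urig}{\mathrm{urig}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\sSp}{sSp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}

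\begin{document}

\title{Theorems A and B for semi-affinoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coherent cohomological dimension of every semi-affinoid space in Kappen's uniformly rigid topology. For $q\geq1$, all coherent modules have vanishing $H^q$ if and only if every irreducible component of dimension greater than $q$ is affinoid. Otherwise there is a vector bundle whose $H^q$ is not finitely generated. We also extend Kappen's patching theorem for coherent ideals to a necessary and sufficient criterion: a coherent module is associated to a finite module if and only if it admits a continuous metric. In particular, generic fibers of coherent modules on formal schemes of formally finite type are strictly coherent.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with valuation ring $R$. Two theorems control the coherent modules on an affinoid $K$-space. Kiehl's Theorem A says that each of them is \emph{associated} to a finite module over the ring of global functions, cf.\ \cite{KiehlAB}. Together with Tate's acyclicity theorem it yields Theorem B, the vanishing of higher coherent cohomology.

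In Kappen's uniformly rigid geometry \cite{K}, the role of affinoid algebras is taken by the \emph{semi-affinoid} algebras, the quotients of the rings
\[
R[[S_1,\ldots,S_m]]\langle T_1,\ldots,T_n\rangle\otimes_RK
\]
of bounded functions on products of open and closed discs. Kappen proves that associated modules on a semi-affinoid space are acyclic. He also proves Theorem A for coherent ideals and, more generally, for coherent submodules of associated modules, cf.\ \cite{K} 2.45 and 3.6. He conjectures that Theorem A fails for general coherent modules, and he leaves open whether it holds for those which come from a formal scheme, cf.\ \cite{K} 3.7 and the paragraph preceding it.

In this article we treat arbitrary coherent modules. Our first result gives the exact range in which Theorem B holds.

\begin{thm}[\ref{vanishing}, \ref{nonvanishing}]\label{mainB}
Let $X=\sSp A$ be a semi-affinoid $K$-space, and let $q\geq1$. The following are equivalent:
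\begin{enumerate}
\item $H^q(X,\sF)=0$ for every coherent $\sO_X$-module $\sF$.
\item $H^q(X,\sF)$ is a finite $A$-module for every vector bundle $\sF$ of rank $2^q$ on $X$.
\item Every irreducible component of $X$ of dimension $>q$ is affinoid.
\end{enumerate}
\end{thm}

Thus, if $X$ has a non-affinoid irreducible component and if $d$ is the largest dimension of such a component, then the coherent cohomological dimension of $X$ is exactly $d-1$. For a product of $m\geq1$ open discs and $n$ closed discs it is $m+n-1$, although the underlying rigid space is quasi-Stein. No smoothness or reducedness is assumed, and the characteristics of $K$ and of its residue field are arbitrary.

A bundle violating (ii) is not associated. Our second result says precisely which coherent modules are. We call a family of norms on the dual fibers of $\sF$ a \emph{continuous metric} if, on the members of some admissible covering, it varies continuously in the sense of Berkovich, cf.\ Definition \ref{metricdef}.

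\begin{thm}[\ref{cohcrit}, \ref{patching}]\label{mainA}
For a coherent module $\sF$ on a semi-affinoid $K$-space $X=\sSp A$, the following are equivalent:
\begin{enumerate}
\item $\sF$ is associated to a finite $A$-module.
\item $\sF$ admits a continuous metric.
\item $H^q(X,\sF)$ is a finite $A$-module for all $q\geq1$.
\end{enumerate}
\end{thm}

In particular, Theorem A holds whenever the patching matrices are power-bounded. This answers the question mentioned above:

\begin{cor}[\ref{strict}]
Let $\ul\sF$ be a coherent module on a formal $R$-scheme $\fX$ of locally formally finite type. The pullback of $\ul\sF^\urig$ to any semi-affinoid space over $\fX^\urig$ is associated. In particular, $\ul\sF^\urig$ is strictly coherent.
\end{cor}

Let us indicate the proof of Theorem \ref{mainB}. To a semi-affinoid space of dimension $n$ we attach a spectral space of dimension at most $n$, whose boundary has dimension at most $n-1$. Cohomology classes of degree $n$ therefore come from the interior. A compactness argument shows that they form a finite module, which vanishes by Nakayama's lemma. In the other direction, we glue bundles of rank two along $q$ Laurent coverings by means of lacunary series. Residues on a sequence of $q$-dimensional subspaces approaching the boundary show that the last \v Cech differential of their tensor product is not open. Hence it is not surjective.

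We rely throughout on the foundations in \cite{K}; an earlier acyclicity theorem for these algebras is due to Lipshitz and Robinson \cite{LR}. The compactness argument is the one of Schwartz and Cartan--Serre, in the form used by Kiehl \cite{KiehlE}, and the passage from Krull dimension to cohomological dimension is Scheiderer's theorem \cite{Sch}. The proof of Theorem \ref{mainA} uses Kappen's theorem on submodules and his induction along a tree of blowups, which builds on L\"utkebohmert's method \cite{Lu}. It also uses approximation by model functions as in Gubler's work \cite{Gu}. For separated $\fX$, the corollary could also be approached through the properness of closures of graphs proved in \cite{Kthesis}. A failure of patching over certain period rings was observed by Kedlaya and Liu, cf.\ \cite{KL} Remark 5.3.7 and Section 8.5. We do not determine the least rank that may replace $2^q$ in Theorem \ref{mainB}.

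\tableofcontents

\section{Semi-affinoid spaces}

Let $\pi\in R$ be a uniformizer, and let $k$ be the residue field. Unless stated otherwise, $X=\sSp A$ is a semi-affinoid $K$-space. We fix a \emph{model} $\ul A\subseteq A$, that is, an $R$-subalgebra of formally finite (ff) type with $\ul A[1/\pi]=A$. Its Jacobson radical is denoted by $I$. Statements of \cite{K} are numbered as in the arXiv version.

\subsection{Models and subdomains}

The ring $\ul A$ is excellent, $I$ is its biggest ideal of definition, and all $R$-homomorphisms of algebras of ff type are continuous, cf.\ \cite{K} 2.1. We have $\dim X:=\dim A=\dim\ul A/\pi\ul A$. If $\ul A$ is a domain, all its maximal ideals have height $\dim X+1$, because it is a quotient of a regular ring whose maximal ideals all have the same height. The irreducible components of $X$ are the spaces $\sSp A/\p$ with $\p$ a minimal prime. We call $X$ \emph{affinoid} if $A$ is an affinoid algebra. This is the case if $I=\sqrt{\pi\ul A}$.

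By a \emph{subdomain} we always mean a retrocompact semi-affinoid subdomain in the sense of \cite{K} 2.22. It is the generic fiber of an affine formal scheme obtained from $\Spf\ul A$ by finitely many open immersions and admissible blowups, the latter being blowups in ideals that contain a power of $\pi$. We use the following results.

\begin{itemize}
\item[(F1)] Subdomains are stable under finite intersections, preimages and composition. For a subdomain $U$, the map $A\to\sO(U)$ is flat and preserves completed local rings at points of $U$. So $\dim U\leq\dim X$, and $U$ is reduced if $X$ is. Finite unions of subdomains, and finite coverings of such unions by subdomains, are admissible. Cf.\ \cite{K} 2.25, 2.29 and 2.37.
\item[(F2)] Every admissible covering of $X$ is refined by the generic fibers of the leaves of a finite tree of affine formal schemes with root $\Spf\ul A$, in which the children of each inner vertex form an open covering of an admissible blowup of that vertex. Cf.\ \cite{K} 2.31 and 2.36.
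\item[(F3)] Associated modules are acyclic on subdomains and for finite coverings by subdomains, cf.\ \cite{K} 2.43 and 2.45.
\item[(F4)] Coherent submodules and coherent quotients of associated modules are associated, cf.\ \cite{K} 3.6.
\item[(F5)] If $X$ is affinoid, its subdomains are affinoid subdomains, cf.\ \cite{K} 2.30. Hence all coherent modules on $X$ are associated, by \cite{KiehlAB}.
\item[(F6)] If $\ul A$ is normal, it is the ring of all $f\in A$ with $|f|\leq1$ on $X$, cf.\ \cite{K} 2.9 and \cite{dJ} 7.4.1.
\end{itemize}

For finite subsets $P,Q\subseteq A$, the Laurent domain
\[
\{\,|t|\leq1\ \text{for }t\in P,\quad |t|\geq1\ \text{for }t\in Q\,\}
\]
is a subdomain. Indeed, for large $c$ it comes from a chart of the blowup in the product of the ideals $(\pi^c,\pi^ct)$. This chart is given by the $I$-adic completion of $\ul A[P,Q^{-1}]\subseteq A[Q^{-1}]$, which we call the \emph{standard model} of the Laurent domain.

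\subsection{Coherent modules}

Let $\sF$ be a coherent $\sO_X$-module. A finite covering by subdomains is called \emph{adapted} if $\sF$ is associated on each member. Adapted coverings exist by (F2), and by (F3) their alternating \v Cech complexes compute $H^\bullet(X,\sF)$.

A finite module over a semi-affinoid algebra is a $K$-Banach space, with a finite lattice over a model as its unit ball. Maps of such modules which are linear over an algebra homomorphism are continuous, by \cite{K} 2.14. So these \v Cech complexes are bounded complexes of Banach $A$-modules.

A coherent module killed by an ideal $\mathfrak a\subseteq A$ may be viewed as a coherent module on $\sSp A/\mathfrak a$. This changes neither its \v Cech complex nor the property of being associated.

\begin{lem}\label{toplem}
Suppose that $H^p(X,\sF)=0$ for all $p>q$, and let $\m\subseteq A$ be a maximal ideal. Then $H^q(X,\sF)\otimes_AA/\m$ is zero if $q>0$, and it is the fiber of $\sF$ at $\m$ if $q=0$. In particular, if $q>0$ and $H^q(X,\sF)$ is a finite $A$-module, then it vanishes.
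\end{lem}
\begin{proof}
Let $C$ be the \v Cech complex of an adapted covering, and let $L$ be a resolution of $A/\m$ by finite free modules. Since $C$ has no cohomology above degree $q$, we have $H^q(C\otimes_AL)=H^q(C)\otimes_AA/\m$.

On the other hand, $C\otimes_AL$ is the total \v Cech complex of $\sF\otimes_AL$. The cohomology sheaves of $\sF\otimes_AL$ lie in degrees $\leq0$, are associated on the members of the covering, and are killed by $\m$. They therefore have no higher \v Cech cohomology. So $H^q(C\otimes_AL)$ is zero for $q>0$ and equals $\Gamma(X,\sF/\m\sF)$ for $q=0$. The last assertion is Nakayama's lemma.
\end{proof}

\begin{prop}\label{cohcrit}
A coherent module $\sF$ is associated if and only if $H^q(X,\sF)$ is a finite $A$-module for all $q\geq1$. In particular, an extension of associated modules is associated.
\end{prop}
\begin{proof}
Necessity is (F3). Conversely, Lemma \ref{toplem} and descending induction show that $H^q(X,\sF)=0$ for $q\geq1$. By the case $q=0$ of the lemma, global sections generate every fiber. Hence they generate the finite module $\sF(U)$ for each member $U$ of an adapted covering, and finitely many of them suffice. So $\sF$ is a quotient of some $\sO_X^r$, and (F4) applies.
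\end{proof}

\subsection{The spectral space and its boundary}

The finite unions of subdomains of $X$ form a distributive lattice. Let $\langle X\rangle$ be the spectral space of its prime filters. The quasi-compact open subsets of $\langle X\rangle$ are the sets $\langle W\rangle$, with $W$ in the lattice. By (F1), a sheaf on $X$ induces a sheaf on $\langle X\rangle$ with the same sections over these sets. By (F3) and Cartan's criterion, associated modules are acyclic on $\langle U\rangle$ for every subdomain $U$. Hence $H^q(W,\sF)=H^q(\langle W\rangle,\sF)$ for coherent $\sF$, both sides being computed by an adapted covering.

We recall two facts about an abelian sheaf $\mathcal G$ on a spectral space.
\begin{itemize}
\item[(S1)] Its cohomology vanishes in degrees above the Krull dimension of the space, cf.\ \cite{Sch} and \cite{St} Tag 0A3G.
\item[(S2)] The intersection $Z$ of a decreasing sequence of quasi-compact open subsets $W_N$ is spectral, and $H^q(Z,\mathcal G|_Z)=\varinjlim H^q(W_N,\mathcal G)$, cf.\ \cite{St} Tag 0A37.
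\end{itemize}

\begin{lem}\label{dimlem}
Let $\dim X\leq n$ and $f_1,\ldots,f_r\in I$. For $N\geq1$ put
\[
Y_N=\bigcup_{i=1}^r\,\{|f_i|^N\geq|\pi|\}\subseteq X .
\]
Then $\dim\langle X\rangle\leq n$, and $\partial:=\bigcap_N\langle Y_N\rangle$ has dimension $\leq n-1$.
\end{lem}
\begin{proof}
A \emph{chart} at $x\in\langle X\rangle$ is a flat affine model $\fU$, lying over $\Spf\ul A$, of a subdomain $U$ with $x\in\langle U\rangle$. Preimages of open subsets of $\fU$ under the specialization map are finite unions of subdomains. So specialization extends to a continuous map $\spe\colon\langle U\rangle\to\fU$, compatibly with morphisms of models. Any two charts at $x$ are dominated by a third, by \cite{K} 2.14.

The space underlying $\fU$ is that of a $k$-scheme of finite type and of dimension $\leq n$. Let $\delta_\fU(x)$ be the dimension of the closure of $\spe(x)$. It is the transcendence degree of a residue field, so it does not decrease when we pass to a dominating chart. Let $\delta(x)\in\{0,\ldots,n\}$ be its maximum over all charts.

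We claim that $\delta(y)>\delta(x)$ if $y$ is a proper generization of $x$. Choose a subdomain $V$ such that $\langle V\rangle$ contains $y$ but not $x$, and represent it by a chain $\fX_l\to\cdots\to\fX_0=\Spf\ul A$ of open immersions and admissible blowups. Let $i$ be the last index with $x\in\langle\fX_i^\urig\rangle$. Then $\fX_{i+1}$ is an open part of $\fX_i$ which contains $\spe(y)$ but not $\spe(x)$. An affine neighborhood of $\spe(x)$ in $\fX_i$ is thus a chart in which $x$ and $y$ have distinct images. Dominate it by a chart $\fU$ with $\delta_\fU(x)=\delta(x)$. In $\fU$, the point $\spe(y)$ is a proper generization of $\spe(x)$, and the claim follows. In particular $\dim\langle X\rangle\leq n$.

It remains to see that $\delta(x)=n$ implies $x\notin\partial$. In this case there is a chart $\Spf\ul B$ in which $\spe(x)$ is an open prime $\mathfrak z$ with $\dim\ul B/\mathfrak z=n$. As $\dim\ul B/\pi\ul B\leq n$, the prime $\mathfrak z$ is minimal over $\pi$. It contains the $f_i$, so there are $h\notin\mathfrak z$ and $N\geq1$ with $hf_i^N\in\pi\ul B$ for all $i$. On the subdomain $\{|h|=1\}$ of the chart, which contains $x$, we have $|f_i|^{N+1}<|\pi|$ for all $i$. This subdomain does not meet $Y_{N+1}$.
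\end{proof}

\section{Cohomology of coherent modules}

\subsection{The vanishing theorem}

\begin{thm}\label{vanishing}
Let $n\geq1$. If every irreducible component of $X$ of dimension $>n$ is affinoid, then $H^n(X,\sF)=0$ for every coherent $\sO_X$-module $\sF$.
\end{thm}
\begin{proof}
Some product of minimal primes of $A$ is zero. So $\sF$ has a finite filtration whose subquotients are coherent modules on irreducible components. Affinoid components are settled by (F5) and (F3), and we may thus assume that $\dim X\leq n$. By Lemma \ref{dimlem} and (S1), there is no cohomology in degrees $>n$. By Lemma \ref{toplem}, it suffices to prove that $H:=H^n(X,\sF)$ is a finite $A$-module.

\emph{Step 1. There are $f_1,\ldots,f_n\in I$ with $I=\sqrt{(\pi,f_1,\ldots,f_n)}$.} This is Kronecker's argument. Working in $\ul A/\pi\ul A$, choose $f_j\in I$ outside those minimal primes of $(f_1,\ldots,f_{j-1})$ which do not contain $I$. By induction, a prime containing $f_1,\ldots,f_j$ but not $I$ has height $\geq j$. For $j=n$ such a prime would be maximal, which is impossible because $I$ is the Jacobson radical. We define $Y_N$ as in Lemma \ref{dimlem} using these $n$ functions.

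\emph{Step 2. The restriction $H\to H^n(Y_N,\sF)$ is zero for some $N$.} By Lemma \ref{dimlem}, (S1) and (S2), every element of $H$ dies on some $Y_N$. Let $C$ be the \v Cech complex of an adapted covering, and let $Z^n\subseteq C^n$ be the Banach space of cocycles. Intersecting the covering with the sets $\{|f_i|^N\geq|\pi|\}$, we obtain a \v Cech complex $C_N$ for $Y_N$ and a continuous restriction map $C\to C_N$. Then $Z^n$ is the union of the images of the Banach spaces
\[
\{(z,b)\in Z^n\times C_N^{n-1}\,;\ z|_{Y_N}=db\},\qquad N\geq1 .
\]
By Baire's theorem, one of these images is not meager. By Banach's open mapping theorem, it is all of $Z^n$. We fix such an $N$.

\emph{Step 3. Representatives for the classes in $H$.} Put
\[
V_0=\{|f_1|^{2N}\leq|\pi|,\ldots,|f_n|^{2N}\leq|\pi|\},\qquad V_i=\{|f_i|^N\geq|\pi|\}\quad(1\leq i\leq n),
\]
and let $V=V_0\cap\cdots\cap V_n$. The $V_i$ cover $X$, and $Y_N=V_1\cup\cdots\cup V_n$. By Step 1, $V_0$ is affinoid, so $\sF|_{V_0}$ is associated to a finite module with generators $e_1,\ldots,e_r$. The elements of $\sF(V)$ are the alternating cochains of top degree for the covering $(V_0,\ldots,V_n)$. Let $\theta\colon\sF(V)\to H$ be the natural map. We claim that it is surjective.

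Take an injective resolution of $\sF$ on $\langle X\rangle$. Its total alternating \v Cech complex for $(V_0,\ldots,V_n)$ maps onto the one for $(V_1,\ldots,V_n)$. These complexes compute the cohomology of $X$ and of $Y_N$, and the kernel consists of the terms involving $V_0$. Since $\sF$ is acyclic on the subdomains of $V_0$, the kernel is quasi-isomorphic to the corresponding part of the \v Cech complex of $\sF$. That part ends with $\sF(V)$ in degree $n$. Hence
\[
\sF(V)\overset{\theta}{\longrightarrow}H\longrightarrow H^n(Y_N,\sF)
\]
is exact, and the claim follows from Step 2.

Put $\xi_i=f_i^{2N}/\pi$ and $\eta_i=\pi/f_i^N$. The standard model of $V$ is the completion of $\ul A[\xi_1,\eta_1,\ldots,\xi_n,\eta_n]$, on which the $I$-adic and the $\pi$-adic topology agree. As $\xi_i\eta_i\in\ul A$, every element of $\sF(V)$ can be written as $\sum a_{l,\mu}\,\mu\, e_l$. Here $\mu$ runs over the monomials which for no $i$ involve both $\xi_i$ and $\eta_i$, and the coefficients $a_{l,\mu}$ tend to zero in the Banach algebra $A$. For $1\leq i\leq n$, a subseries in which $\eta_i$ does not occur converges on $\bigcap_{j\neq i}V_j$, so it is a coboundary. Therefore every class in $H$ has the form
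\begin{equation}\label{rep}
\theta\Big(\sum_{l=1}^r\ \sum_{\beta\in\mathbb Z_{>0}^n}a_{l,\beta}\,\eta^\beta e_l\Big),\qquad a_{l,\beta}\in A,\quad a_{l,\beta}\to0 .
\end{equation}

\emph{Step 4. Compactness.} Put $V_i'=\{|f_i|^{2N}\geq|\pi|\}\subseteq V_i$ for $1\leq i\leq n$, and let $V'=V_0\cap V_1'\cap\cdots\cap V_n'$. The family $(V_0,V_1',\ldots,V_n')$ still covers $X$. We now take for $C$ the \v Cech complex of an adapted covering which refines it. Then $\theta$ is induced by the restriction $\sF(V)\to\sF(V')$, followed by a continuous $A$-linear refinement map $\sF(V')\to Z^n$.

On $V'$ we have $\eta_i^2=\pi\cdot(\pi/f_i^{2N})$, and the second factor lies in the standard model. So $\eta^\beta e_l\to0$ in $\sF(V')$. Enumerating the images of these elements, we obtain a null sequence $(z_\nu)$ in $Z^n$. By \eqref{rep}, the continuous map
\[
c_0(\mathbb N,A)\oplus C^{n-1}\to Z^n,\qquad((a_\nu),b)\mapsto\sum_\nu a_\nu z_\nu+db
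\]
is surjective, where $c_0(\mathbb N,A)$ is the Banach module of null sequences. We choose norms with $\|az\|\leq\|a\|\,\|z\|$. By the open mapping theorem, there is a constant $c$ such that each $z\in Z^n$ has a preimage of norm $\leq c\|z\|$. Choose $\nu_0$ such that $c\|z_\nu\|\leq1/2$ for $\nu>\nu_0$. Then
\[
z=\sum_{\nu\leq\nu_0}a_\nu z_\nu+db+z',\qquad\|a_\nu\|,\|b\|\leq c\|z\|,\quad\|z'\|\leq\|z\|/2 .
\]
Repeating this with $z'$ and summing, we obtain $Z^n=\sum_{\nu\leq\nu_0}Az_\nu+dC^{n-1}$. So $H$ is finite.
\end{proof}

\subsection{Residues near the boundary}

For the rest of this section, we fix $q\geq1$ and assume that $X$ has a non-affinoid irreducible component of dimension $n>q$. We first produce finite covers of a fixed $q$-dimensional polydisc which map to $X$ and approach its boundary. Let $\tau=(\tau_1,\ldots,\tau_q)$ be a system of variables.

\begin{lem}\label{coverlem}
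There exist $S\in I$ and $x_1,\ldots,x_q\in\ul A$ with the following property. For every sufficiently large integer $w$, there are a finite injective homomorphism $R\langle\tau\rangle\to\ul B$ and an $R$-algebra homomorphism $\ul A\to\ul B$ such that
\[
x_i\mapsto\pi\tau_i\quad(1\leq i\leq q),\qquad S^w\mapsto\pi .
\]
\end{lem}
\begin{proof}
Dividing by a minimal prime, we may assume that $\ul A$ is a domain and that $X$ is non-affinoid of dimension $n$. Then some $S\in I$ is not nilpotent modulo $\pi$. Let $\p$ be maximal among the primes containing $\pi$ but not $S$. Then $(\ul A/\p)[1/S]$ is a field, so $\dim\ul A/\p\leq1$ by the Artin--Tate theorem, cf.\ \cite{EGAIV} 0.16.3.3. Equality holds because $S\in I$.

Let $\m\supseteq\p$ be a maximal ideal; it has height $n+1$. The prime $\p\ul A_\m$ is not contained in any prime of $\ul A_\m$ of dimension $\geq2$. By prime avoidance, we can therefore choose $x_1,\ldots,x_{n-1}\in\p$ and $u\in\m$ such that $\pi,x_1,\ldots,x_{n-1},u$ is a system of parameters of $\ul A_\m$.

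The completion of $\ul A_\m$ is equidimensional, by excellence. Choose a prime of it above $\p$, and let $D$ be the quotient of the completion by a minimal prime contained in that prime. Then $D$ is a complete local domain of dimension $n+1$ whose residue field is finite over $k$. So it is a finite extension of
\[
\Lambda=R[[u,x_1,\ldots,x_{n-1}]] .
\]
By construction, $S$ is not nilpotent in $D/(\pi,x_1,\ldots,x_{n-1})$.

Let $\Phi=\sum_{\nu=0}^rc_\nu T^\nu$ be the monic minimal polynomial of $S$ over the fraction field of $\Lambda$. Since $\Lambda$ is normal, $\Phi\in\Lambda[T]$ and $\Lambda[S]=\Lambda[T]/(\Phi)$. This ring is local and $S$ lies in its maximal ideal, so the $c_\nu$ with $\nu<r$ are non-units. Let $\bar c_\nu$ be the image of $c_\nu$ in $k[[u]]=\Lambda/(\pi,x_1,\ldots,x_{n-1})$, and let $e$ be the least index with $\bar c_e\neq0$. As $S$ is not nilpotent modulo $(\pi,x_1,\ldots,x_{n-1})$, we have $e<r$. Hence $\bar c_e$ is a nonzero non-unit.

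Now let $w>e$, and let $R'=R[\varpi]$ with $\varpi^w=\pi$. We map $\Lambda$ to $R'\langle\tau\rangle[[u]]$ by sending $u$ to $u$, by sending $x_i$ to $\pi\tau_i$ for $i\leq q$, and by sending the other $x_i$ to $0$. For $\nu<e$, the image of $c_\nu$ is divisible by $\pi$, hence by $\varpi^{e+1}$. It follows that
\[
\Phi(\varpi)=\varpi^eG,\qquad G\equiv\bar c_e(u)\pmod\varpi .
\]
By Weierstrass division, $B_0=R'\langle\tau\rangle[[u]]/(G)$ is free of finite positive rank over $R'\langle\tau\rangle$. There is a $\Lambda$-homomorphism $\Lambda[S]\to B_0$ sending $S$ to $\varpi$. Put $\ul B=D\otimes_{\Lambda[S]}B_0$. Since $\Spec D\to\Spec\Lambda[S]$ is finite and surjective, so is $\Spec\ul B\to\Spec R\langle\tau\rangle$. As $R\langle\tau\rangle$ is reduced, it injects into $\ul B$. The composite $\ul A\to D\to\ul B$ has the required properties.
\end{proof}

We fix $S$ and the $x_i$ as in the lemma, and we put $t_i=x_i/\pi^2\in A$. Let
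\[
U_i^+=\{|t_i|\leq1\},\qquad U_i^-=\{|t_i|\geq1\},\qquad U_i^0=\{|t_i|=1\},
\]
and let
\[
U=\bigcap_{l}U_l^0,\qquad F_i^\pm=U_i^\pm\cap\bigcap_{l\neq i}U_l^0 .
\]
We write $\ul C$ for the standard model of $U$, and $\ul C_i^\pm\subseteq\ul C$ for the image of the standard model of $F_i^\pm$. Thus $\ul C_i^\pm$ is contained in the $I$-adic closure of the span of the elements $at^\alpha$ with $a\in\ul A$, $\alpha\in\mathbb Z^q$ and $\pm\alpha_i\geq0$.

\begin{lem}\label{residuelem}
For every sufficiently large $w$, there is an $R$-linear form $\ell\colon\ul C\to R$ such that
\begin{enumerate}
\item $\ell(1)\neq0$,
\item $\ell$ vanishes on $(S^w-\pi)\ul C$, and
\item $\ell(t_i^{\pm E}\,\ul C_i^\pm)\subseteq\pi^ER$ for all $i$, both signs and all sufficiently large $E$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ul B$ be as in Lemma \ref{coverlem}. The element $1$ of the finite $R\langle\tau\rangle$-module $\ul B$ is not torsion. So there is an $R\langle\tau\rangle$-linear map $\lambda\colon\ul B\to R\langle\tau\rangle$ with $\lambda(1)\neq0$.

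Embed $R\langle\tau\rangle$ into $\mathbb T=R\langle T_1^{\pm1},\ldots,T_q^{\pm1}\rangle$ by $\tau_i\mapsto\pi T_i$. Let $\ul B'$ be the quotient of $\ul B\otimes_{R\langle\tau\rangle}\mathbb T$ by its $\pi$-power torsion. It is a finite $\mathbb T$-algebra in which $x_i=\pi^2T_i$. Hence the continuous map $\ul A\to\ul B'$ extends to a continuous homomorphism $\ul C\to\ul B'$ with $t_i\mapsto T_i$. Composing it with the map $\ul B'\to\mathbb T$ induced by $\lambda$, we obtain a continuous $R$-linear map $\lambda'\colon\ul C\to\mathbb T$. It kills $(S^w-\pi)\ul C$, and it satisfies
\[
\lambda'(1)\neq0,\qquad\lambda'(at^\alpha)\in T^\alpha\cdot R\langle\pi T_1,\ldots,\pi T_q\rangle\quad(a\in\ul A,\ \alpha\in\mathbb Z^q).
\]
Choose $\beta\in\mathbb Z_{\geq0}^q$ such that $T^\beta$ occurs in $\lambda'(1)$, and let $\ell(f)$ be the coefficient of $T^\beta$ in $\lambda'(f)$. Then (i) and (ii) hold. If $\alpha_i>\beta_i$, then $\ell(at^\alpha)=0$. If $\alpha_i\leq-E$, then $\ell(at^\alpha)\in\pi^ER$. By continuity, (iii) holds for $E>\max_i\beta_i$.
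\end{proof}

\subsection{The non-vanishing theorem}

\begin{thm}\label{nonvanishing}
If $q\geq1$ and $X$ has a non-affinoid irreducible component of dimension $>q$, then there is a vector bundle $\sF$ of rank $2^q$ on $X$ such that $H^q(X,\sF)$ is not a finite $A$-module.
\end{thm}
\begin{proof}
We first choose positive integers $a_j,E_j,e_j$ for $j\geq1$. Put $e_0=0$, and let $a_1$ be so large that Lemma \ref{residuelem} applies to all $w\geq2a_1$. Given $a_j$, let $\ell_j$ be a form provided by that lemma for $w=2a_j$, and let $v_j$ be the $\pi$-adic valuation of $\ell_j(1)$. Choose $E_j\geq v_j+j$ such that property (iii) holds for $\ell_j$ and $E=E_j$. Then put
\[
e_j=E_j+2e_{j-1},\qquad a_{j+1}=2a_jE_j .
\]

Since $S\in I$, the series
\[
\varphi(t)=\sum_{j\geq1}S^{a_j}t^{-2e_j},\qquad\psi(t)=\sum_{j\geq1}S^{a_j}t^{2e_j}
\]
converge for $t=t_i$ in the standard model of $U_i^0$. Consider the matrices
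\[
g^+(t)=\begin{pmatrix}1&\varphi(t)\\0&1\end{pmatrix},\qquad
g^-(t)=\begin{pmatrix}\pi&0\\\psi(t)&1\end{pmatrix}.
\]
For $t=t_i$ they lie in $\mathrm{GL}_2(\sO(U_i^0))$. Let $\mathcal E_i$ be the bundle obtained by glueing the trivial bundles of rank two on $U_i^+$ and $U_i^-$, where both are identified with $\sO^2$ over $U_i^0$ by means of $g^+(t_i)$ and $g^-(t_i)$ respectively. We put
\[
\sF=\mathcal E_1\otimes\cdots\otimes\mathcal E_q .
\]

The bundle $\sF$ is free, hence acyclic, on each intersection $U_1^{\epsilon_1}\cap\cdots\cap U_q^{\epsilon_q}$ with $\epsilon_i\in\{+,-,0\}$. By iterating the Mayer--Vietoris sequence, we see that its cohomology is computed by the complex of sections over these sets, the degree being the number of indices with $\epsilon_i=0$. So there is no cohomology in degrees $>q$, and $H^q(X,\sF)$ is the cokernel of
\[
d\colon\bigoplus_{i,\pm}\sO(F_i^\pm)^{2^q}\longrightarrow\sO(U)^{2^q}.
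\]
Up to sign, the components of $d$ are given by restriction followed by the matrix $g_i^\pm$, which acts as $g^\pm(t_i)$ on the $i$th tensor factor. By Lemma \ref{toplem}, it suffices to show that $d$ is not surjective. If it were, the open mapping theorem would yield an integer $c\geq0$ with
\begin{equation}\label{open}
\pi^c\,\ul C^{2^q}\subseteq\sum_{i,\pm}g_i^\pm\,(\ul C_i^\pm)^{2^q}.
\end{equation}

Fix $j$, and consider the row vector
\[
\sigma(t)=(t^{e_j},\,-S^{a_j}t^{-e_j})
\]
and the ideal $\mathfrak b=(S^{2a_j}-\pi,\pi^{E_j})\subseteq\ul C$. This ideal contains $S^{a_{j+1}}$, so it contains the parts of $\varphi(t_i)$ and $\psi(t_i)$ of index $>j$. For $t=t_i$ we obtain, modulo $\mathfrak b$,
\begin{align*}
\sigma(t)g^+(t)&\equiv\Big(t^{e_j},\ \sum_{l<j}S^{a_l}t^{e_j-2e_l}\Big),\\
\sigma(t)g^-(t)&\equiv\Big(-\sum_{l<j}S^{a_j+a_l}t^{2e_l-e_j},\ -S^{a_j}t^{-e_j}\Big).
\end{align*}
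In the second line, the term $(\pi-S^{2a_j})t^{e_j}$ has dropped out. All exponents of $t$ on the right are $\geq E_j$ in the first line and $\leq-E_j$ in the second.

Let $\Sigma=\sigma(t_1)\otimes\cdots\otimes\sigma(t_q)$. For $l\neq i$, the entries of $\sigma(t_l)$ lie in $\ul C_i^\pm$. Hence the entries of the row vector $\Sigma g_i^\pm$ lie in $t_i^{\pm E_j}\ul C_i^\pm+\mathfrak b$. By Lemma \ref{residuelem}, the linear form $v\mapsto\ell_j(\Sigma v)$ therefore maps the right-hand side of \eqref{open} into $\pi^{E_j}R$.

On the other hand, the left-hand side of \eqref{open} contains
\[
v=\pi^c(t_1\cdots t_q)^{-e_j}\binom10\otimes\cdots\otimes\binom10 ,
\]
and $\ell_j(\Sigma v)=\pi^c\ell_j(1)$. So $c+v_j\geq E_j\geq v_j+j$. For $j>c$ this is a contradiction.
\end{proof}

Theorems \ref{vanishing} and \ref{nonvanishing} prove the implications (iii)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) of Theorem \ref{mainB}. The implication (i)$\Rightarrow$(ii) is trivial.

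\section{Patching of metrized modules}

\subsection{Continuous functions}

Let $M(A)$ be the Berkovich spectrum of the Banach algebra $A$, that is, the compact Hausdorff space of its bounded multiplicative seminorms, cf.\ \cite{Be} 1.2 and \cite{K} Section 4. We call a real function on $X$ \emph{continuous} if it is the restriction of a continuous function on $M(A)$. Such functions are bounded.

For an ideal $J\subseteq\ul A$ containing a power of $\pi$, let $|J|$ be the maximum of the absolute values of a system of generators. A \emph{model function} is a function $\frac1N\log(|J|/|J'|)$, with $J$ and $J'$ two such ideals and $N\geq1$. We have $|JJ'|=|J|\,|J'|$ and $|J+J'|=\max(|J|,|J'|)$. So the model functions form a $\mathbb Q$-vector space which is closed under maxima and contains the constant $\log|\pi|$. They separate the points of $M(A)$, as one sees using the ideals $(g,\pi^c)$. By the lattice form of the Stone--Weierstrass theorem, every continuous function is a uniform limit of model functions; this is the argument of \cite{Gu} 7.12.

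\begin{lem}\label{balllem}
Suppose that $\fX=\Spf\ul A$ is normal, and let $\varphi$ be a continuous function on $X$. Then
\[
\fV\longmapsto\{g\in\sO(\fV^\urig)\,;\ \sup\nolimits_{\fV^\urig}|g|e^{-\varphi}<1\}
\]
is a coherent submodule of $\sO_\fX\otimes_RK$ which contains a power of $\pi$.
\end{lem}
\begin{proof}
For a model function $\psi$, let $\sJ_\psi\subseteq\sO_\fX\otimes_RK$ be the sheaf of functions $g$ with $|g|\leq e^\psi$. We first show that it is coherent.

Suppose that $\psi=\frac1N\log|h|$ with $h\in A^\times$. By (F6), the global sections of $\sJ_\psi$ are the $g\in A$ with $g^N/h\in\ul A$. They form the divisorial fractional ideal defined by the conditions $v_{\mathfrak q}(g)\geq v_{\mathfrak q}(h)/N$, where $\mathfrak q$ runs over the minimal primes of $\pi\ul A$. A complete localization $\ul A\to\ul A_{\{f\}}$ is a regular homomorphism, by excellence, cf.\ \cite{EGAIV} 7.8.3. So its target is normal, it preserves reflexivity of finite modules, and it has ramification index one at the minimal primes of $\pi$. The formation of our fractional ideal thus commutes with complete localization, and $\sJ_\psi$ is coherent.

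For $\psi=\frac1N\log(|J|/|J'|)$, let $\fX'\to\fX$ be the normalized blowup in $JJ'$. Its generic fiber is $X$, and locally on $\fX'$ we are in the case just treated. The sheaf $\sJ_\psi$ is the direct image of the corresponding sheaf on $\fX'$, so it is coherent by \cite{EGAIII} 3.4.2.

Now choose model functions $\psi_j$ with $\varphi-2\cdot4^{-j}\leq\psi_j\leq\varphi-4^{-j}$ for $j\geq1$. They increase with $j$, and the sheaf in the lemma is the union of the $\sJ_{\psi_j}$. By (F6), all of these lie between $\pi^c\sO_\fX$ and $\pi^{-c}\sO_\fX$ for a fixed $c$. Since $\ul A$ is noetherian, the union is stationary.
\end{proof}

\subsection{Metrics}

We fix an algebraic closure $\bar K$ of $K$. If $\sF$ is a coherent module on a uniformly rigid space and $x$ is a $\bar K$-valued point, we write $\sF(x)^*$ for the $\bar K$-linear dual of the fiber of $\sF$ at $x$.

\begin{defi}\label{metricdef}
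Let $\sF$ be a coherent module on a uniformly rigid space $X$. A \emph{metric} on $\sF$ is a family of norms on the spaces $\sF(x)^*$, for $x\in X(\bar K)$. It is \emph{continuous over} an open semi-affinoid subspace $U$ if the following holds: for every morphism $f\colon Y\to U$ with $Y$ semi-affinoid and every surjection $\xi\colon f^*\sF\to\sO_Y$, the function $y\mapsto\log\|\xi(y)\|$ on $Y(\bar K)$ is induced by a continuous function on $M(\sO(Y))$. The metric is \emph{continuous} if it is continuous over each member of some admissible semi-affinoid covering of $X$.
\end{defi}

Continuous metrics pass to pullbacks. They also pass to coherent quotients, whose dual fibers are subspaces of the $\sF(x)^*$. If $s_1,\ldots,s_r$ generate $\sF|_U$, then
\[
\|\xi\|=\max_i|\xi(s_i)|
\]
defines a metric on $\sF|_U$, which we call \emph{standard}. It is continuous over $U$: in the situation of the definition, the $\xi(s_i)$ generate the unit ideal of $\sO(Y)$, so they have no common zero on $M(\sO(Y))$.

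Given a metric, let $\sF^\circ(V)$ be the set of sections $s\in\sF(V)$ such that
\[
\sup\big\{\,|\xi(s)|/\|\xi\|\ ;\ x\in V(\bar K),\ 0\neq\xi\in\sF(x)^*\big\}<1 .
\]
For a flat formal model $\fU$ of a finite union of subdomains, the rule $\fV\mapsto\sF^\circ(\fV^\urig)$ defines an $\sO_\fU$-submodule $\sF^\circ_\fU$ of $\spe_*\sF$. We say that $\fU$ is \emph{good} if $\sF^\circ_\fU$ is coherent and $\sF^\circ_\fU\otimes_RK=\spe_*\sF$. This condition is local on $\fU$.

\begin{lem}\label{goodlem}
Let $X=\sSp A$ be reduced, and let $\sF$ be associated to a submodule $N$ of a finite free $A$-module. If $\sF$ carries a metric which is continuous over $X$, then $\fX=\Spf\ul A$ is good.
\end{lem}
\begin{proof}
Let $\ul N\subseteq N$ be a finite $\ul A$-submodule with $\ul N[1/\pi]=N$, and let $\mathcal N$ be the corresponding coherent module on $\fX$. In $\operatorname{Proj}\operatorname{Sym}\ul N$, take the closure of the generic fiber with its reduced structure, normalize it, and complete $I$-adically. We obtain a normal flat formal $R$-scheme $\fP$ of ff type, a proper morphism $p\colon\fP\to\fX$, and a surjection $p^*\mathcal N\to\sO(1)$. A $\bar K$-valued point of $\fP^\urig$ determines a point $x\in X(\bar K)$ and a line in $\sF(x)^*$. Every such pair occurs, by properness and because normalization is surjective.

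Let $\mathfrak W\subseteq\fP$ be an affine open part on which $\sO(1)$ has a generator $s_0$. On $\mathfrak W^\urig$, this generator identifies the above surjection with a surjection $\xi$ onto the structure sheaf. By assumption, $\varphi=\log\|\xi\|$ is continuous. The local sections $gs_0$ of $\sO(1)\otimes_RK$ with $\sup|g|e^{-\varphi}<1$ form a sheaf which does not depend on $s_0$. By Lemma \ref{balllem}, these sheaves glue to a coherent module $\sL\subseteq\sO(1)\otimes_RK$ containing $\pi^c\sO(1)$ for some $c$. Its direct image $p_*\sL$ is coherent, by \cite{EGAIII} 3.4.2.

The map $\spe_*\sF=\mathcal N\otimes_RK\to p_*\sO(1)\otimes_RK$ is injective. Indeed, a local section in its kernel vanishes in every fiber of $\sF$. Its coordinates in the ambient free module then vanish at all points, so they are zero, semi-affinoid algebras being Jacobson (\cite{K} 2.17) and $X$ being reduced. By construction,
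\[
\sF^\circ_\fX=(\mathcal N\otimes_RK)\cap p_*\sL\ \supseteq\ \pi^c\mathcal N .
\]
So $\sF^\circ_\fX/\pi^c\mathcal N$ is the $\pi$-power torsion submodule of the coherent module $p_*\sL/\pi^c\mathcal N$. It is therefore coherent, and the lemma follows.
\end{proof}

\subsection{The patching theorem}

\begin{thm}\label{patching}
A coherent module $\sF$ on a semi-affinoid $K$-space $X=\sSp A$ is associated if and only if it admits a continuous metric.
\end{thm}
\begin{proof}
An associated module carries the standard metric given by a system of global generators. Conversely, let $\sF$ carry a continuous metric.

Suppose first that $X$ is reduced and that $\sF\to\sF^{\vee\vee}$ is injective. By (F2), there is a tree of affine formal schemes $\fX_i$ such that, on the generic fiber of each leaf, $\sF$ is associated and the metric is continuous over that generic fiber. We show by induction from the leaves to the root that each $\fX_i$ is good and that $\sF$ is associated on $X_i=\fX_i^\urig$.

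For a leaf, the module $\sF(X_i)$ embeds into its bidual, hence into a finite free module, and Lemma \ref{goodlem} applies. For an inner vertex, let $\beta\colon\fX_i'\to\fX_i$ be the admissible blowup covered by its children. By induction, $\fX_i'$ is good. Since $\sF^\circ_{\fX_i}=\beta_*\sF^\circ_{\fX_i'}$, the finiteness theorem \cite{EGAIII} 3.4.2 shows that $\fX_i$ is good. The children give an affine covering of $\fX_i'$ and an adapted covering of $X_i$. Comparing their \v Cech complexes, we obtain
\[
H^q(X_i,\sF)=H^q(\fX_i',\sF^\circ_{\fX_i'})\otimes_RK .
\]
These are finite $\sO(X_i)$-modules, by \cite{EGAIII} 3.4.2 and 3.4.4. So $\sF|_{X_i}$ is associated, by Proposition \ref{cohcrit}. This completes the induction and settles the special case.

In general, by noetherian induction on the closed subspaces of $X$, we may assume that $\sF/g\sF$ is associated for every nonzero $g\in A$. Suppose that $gh=0$ for nonzero $g,h\in A$. Then $g\sF$ is a quotient of $\sF/h\sF$, hence associated by (F4). So $\sF$ is an extension of associated modules, and Proposition \ref{cohcrit} applies.

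We may thus assume that $A$ is a domain. Let $\sT$ be the kernel of $\sF\to\sF^{\vee\vee}$. The quotient $\sF/\sT$ has a continuous metric and embeds into its bidual, so it is associated by the special case. On each member of an adapted covering, which is reduced, $\sT$ is killed by a non-zero-divisor. The annihilator of $\sT$ is therefore a nonzero coherent ideal, and by (F4) it has a nonzero global section $g$. By flatness, $g$ is a non-zero-divisor on every subdomain, hence on $\sF/\sT\subseteq\sF^{\vee\vee}$. It follows that $\sT\cap g\sF=g\sT=0$. Thus $\sT$ embeds into $\sF/g\sF$, and it is associated by (F4). By Proposition \ref{cohcrit}, so is $\sF$.
\end{proof}

Together with Proposition \ref{cohcrit}, this proves Theorem \ref{mainA}.

\begin{cor}\label{strict}
Let $\sF$ be a coherent module on a uniformly rigid space $X$. Suppose that there are an admissible semi-affinoid covering $(U_\alpha)$ and finite generating systems $s_\alpha$ of the $\sF|_{U_\alpha}$ such that, for all $\alpha$ and $\beta$ and locally on $U_\alpha\cap U_\beta$, the members of $s_\alpha$ are linear combinations of those of $s_\beta$ with power-bounded coefficients. Then the pullback of $\sF$ to any semi-affinoid space over $X$ is associated. In particular, $\sF$ is strictly coherent, that is, associated on every open semi-affinoid subspace.

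This applies to $\sF=\ul\sF^\urig$ for every coherent module $\ul\sF$ on a formal $R$-scheme of locally ff type.
\end{cor}
\begin{proof}
The standard metrics defined by the $s_\alpha$ agree on overlaps, so they define a continuous metric on $\sF$. We pull it back and apply Theorem \ref{patching}. For the last assertion, take generators of $\ul\sF$ on the members of an affine open covering.
\end{proof}

\begin{remark}
Every coherent module on a semi-affinoid space has a metric which, on each member of an adapted covering, differs from a standard metric by a bounded factor. To obtain one, assign each point to one member and use a standard metric of that member. By Theorem \ref{patching}, the bundles of Theorem \ref{nonvanishing} carry no continuous metric. So boundedness cannot replace continuity in Theorem \ref{mainA}, and metrics cannot in general be glued by partitions of unity as they can on a Berkovich affinoid space. This fits with Kappen's observation that the Berkovich spectrum of a subdomain need not inject into $M(A)$, cf.\ \cite{K} 4.4.
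\end{remark}

\end{document}
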